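\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\M}{\overline{M}}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title{Tautological zero cycles and totally degenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandharipande and Schmitt showed that pointed curves on rational and $K3$ surfaces, subject to natural conditions, determine tautological $0$-cycles on the moduli space of stable curves. We prove both of their main theorems by classical geometry. In each case the moduli point is shown to be rationally equivalent to that of a stable curve with only rational components. The argument uses neither Gromov--Witten theory nor Chen's existence theorem for rational curves on $K3$ surfaces.
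\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli of curves}
We work over $\mathbb C$, and Chow groups have $\mathbb Q$-coefficients. For $2g-2+n>0$, let $\oM_{g,n}$ be the stack of stable $n$-pointed curves of genus $g$, and let $\M_{g,n}$ be its coarse space. We identify their Chow groups by push-forward. A stable curve gives a morphism $\operatorname{Spec}\mathbb C\to\oM_{g,n}$, and hence a class of degree $1$,
$$[C,p_1,\ldots,p_n]\in A_0(\M_{g,n})\,.$$
A class is \emph{tautological} if it can be built from fundamental classes by linear combinations, products, and push-forwards along forgetful and gluing morphisms \cite{FP}.

\subsection{Totally degenerate curves}
A nodal curve is \emph{totally degenerate} if all its irreducible components are rational. Let
$$Z_{g,n}\subset\M_{g,n}$$
be the locus of such stable curves. Normalizing the $g$ nodes outside a spanning tree of the dual graph shows that $Z_{g,n}$ is the image of the finite gluing morphism
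$$\M_{0,2g+n}\to\M_{g,n}\,.$$
So $Z_{g,n}$ is closed and irreducible of codimension $g$. Because $\M_{0,2g+n}$ is rational, all points of $Z_{g,n}$ have one and the same class
$$z_{g,n}\in A_0(\M_{g,n})\,,$$
and this class is tautological. We omit the index $n$ when $n=0$.

\subsection{Curves on surfaces}
Our purpose is to give elementary proofs of the two main results of Pandharipande and Schmitt \cite[Theorems 1.4 and 1.5]{PS}. All surfaces are nonsingular, irreducible, and projective.

\medskip
\noindent\textbf{Rational surfaces}

\begin{theorem}\label{rat}
Let $C$ be an irreducible nonsingular curve of genus $g$ on a rational surface $S$, with $-K_S\cdot C>0$. For
$$n\le -K_S\cdot C+g-1$$
and any distinct $p_1,\ldots,p_n\in C$, the class $[C,p_1,\ldots,p_n]$ equals $z_{g,n}$ and is therefore tautological.
\end{theorem}

The bound on $n$ is the virtual dimension of the space of genus $g$ stable maps to $S$ in the class of $C$.

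\medskip
\noindent\textbf{$K3$ surfaces}
\medskip

By Beauville and Voisin \cite{BV}, all points on rational curves of a $K3$ surface $S$ have the same class $c_S\in A_0(S)$, and the product of any two divisor classes is a multiple of $c_S$. Points of class $c_S$ are called \emph{Beauville--Voisin points}.

\begin{theorem}\label{k3}
Let $C$ be an irreducible nonsingular curve of genus $g$ on a $K3$ surface $S$. For $n\le g$ and any distinct Beauville--Voisin points $p_1,\ldots,p_n\in C$, the class $[C,p_1,\ldots,p_n]$ equals $z_{g,n}$ and is therefore tautological.
\end{theorem}

\subsection{The method}
In \cite{PS}, the moduli point is first written in terms of a virtual class of stable maps. Theorem \ref{rat} then follows from deformation to a toric surface and virtual localization \cite{GP}. For Theorem \ref{k3}, the reduced virtual class is used in families, together with Chen's theorem \cite{Chen} that every multiple of the polarization of a general $K3$ surface contains an irreducible nodal rational curve. We know of no other proofs.

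Our starting point is that a totally degenerate curve does not have to be found on the surface. It is enough to find one in the \emph{closure} of the image of a linear system in $\M_g$. This weaker property behaves well under taking unions of curves, because in a stable limit the same rational curve may be used many times.

On a rational surface, we move the blown-up points onto a nodal cubic and split off the cubic repeatedly. On a $K3$ surface, we let $k$ curves of the primitive class tend to a single totally degenerate curve. No virtual classes appear, and Chen's theorem is replaced by the older primitive case, whose short proof we include.

Several ingredients are borrowed. From \cite{PS} come the use of $\M_{0,2g+n}$, the vanishing of $h^1(\OO_S(C))$ on a rational surface, and the idea of varying the surface in both cases. Cremona reduction followed by restriction to an anticanonical curve is the standard way to compute dimensions of linear systems, see Harbourne \cite{Har}. In particular, Proposition \ref{cubic}(a) is not new. Greuel, Lossen, and Shustin \cite{GLS} add rational cubics inductively to construct nodal curves on blow-ups of the plane in few points. Proposition \ref{mm} and the example in its proof are due to Mori and Mukai \cite{MM}. Stable maps containing several copies of a rational curve on a $K3$ surface are used in \cite{BHT,LL}.

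\subsection{Plan of the paper}
Section \ref{basic} contains three lemmas about families of curves. We prove Theorem \ref{rat} in Section \ref{secrat} and Theorem \ref{k3} in Section \ref{seck3}. These two sections are independent of each other.

\section{Basic results about cycles and families of curves}\label{basic}

\subsection{Cycles}
A birational morphism of nonsingular projective varieties induces an isomorphism on $A_0$, see \cite[Example 16.1.11]{Ful}. In particular, all points of a nonsingular projective rational variety have the same class.

\begin{lemma}\label{cycles}
Let $f:V\to\M_{g,n}$ be a morphism from an irreducible variety (or Deligne--Mumford stack of finite type), and let $X$ be the closure of its image.
\begin{enumerate}
\item[(i)] If $V$ is a rational variety and $X$ meets $Z_{g,n}$, then every point of $X$ has class $z_{g,n}$.
\item[(ii)] If $f(v)$ has class $z_{g,n}$ for all $v$ in a nonempty open subset of $V$, then every point of $X$ has class $z_{g,n}$.
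\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a nonsingular projective model of $V$ maps onto $X$, so all points of $X$ have the same class. In (ii), the points of class $z_{g,n}$ contain a dense open set $X^\circ\subset X$. Any other point of $X$ lies on an irreducible curve meeting $X^\circ$. On the normalization of that curve, every point is linearly equivalent to a divisor of degree $1$ supported over $X^\circ$.
\end{proof}

\subsection{Arcs}
An \emph{arc} is a family $(Y_t)$ of projective nodal curves over $T\setminus\{0\}$, where $(T,0)$ is a nonsingular pointed curve. Nodal curves are reduced, but may be nonsingular, disconnected, or empty. We freely shrink $T$ around $0$ and make finite base changes. We may thus assume that the nodes form sections and that the components are not permuted by monodromy.

If $Y_t$ is connected of arithmetic genus $g$, choose $N$ sections which make it a stable pointed curve. The arc is \emph{totally degenerating} if its limit in $\M_{g,N}$ at $t=0$ lies in $Z_{g,N}$. Forgetting a marking contracts only rational components, so the choice of sections does not matter. An arbitrary arc is totally degenerating if each of its connected components is.

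We write $\M_1$ for the $j$-line $\M_{1,1}$ and put $Z_1=\{\infty\}$. Every family of connected nodal curves of genus $g\ge1$ then has a moduli map to $\M_g$.

\begin{lemma}\label{arcs}
\leavevmode
\begin{enumerate}
\item[(i)] An arc is totally degenerating if and only if the normalizations of its irreducible components are. In particular, a nodal union of totally degenerating arcs is totally degenerating.
\item[(ii)] Let $V$ be an irreducible variety carrying a family of connected nodal curves of genus $g\ge1$. Then $V$ contains a totally degenerating arc if and only if the closure of its image in $\M_g$ meets $Z_g$. In that case, every nonempty open subset of $V$ contains such an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), mark the normalized components by the chosen sections and the preimages of the nodes. The stable limit of the arc is obtained by gluing the stable limits of these pointed curves, and gluing does not change the geometric genus of any component.

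For (ii), the points of the closure of the image are exactly the limits along maps $T\setminus\{0\}\to V$. The closure is unchanged when $V$ is replaced by a nonempty open subset.
\end{proof}

In a family of nodal curves over an irreducible base, the number of connected components is constant. We will therefore only check connectedness for one member.

\subsection{Markings}
Let $\mathcal S\to U$ be a smooth projective family of surfaces over an irreducible nonsingular variety, with $n$-fold fibre product $\mathcal S^n$. Let $L$ be a line bundle on $\mathcal S$ with
$$h^0(S_b,L)=r+1\quad\text{for all } b\in U\,.$$
Assume that $|L|$ contains an irreducible nonsingular curve $C$ on some fibre. Define
$$I=\big\{(b,Y,q_1,\ldots,q_n)\ :\ Y\in|L|\text{ nonsingular on }S_b\,,\ q_i\in Y\text{ distinct}\big\}\,.$$

\begin{lemma}\label{incidence}
The variety $I$ is irreducible and nonsingular. If $n\le r$, it is birational over $\mathcal S^n$ to $\mathcal S^n\times\PP^{r-n}$.
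\end{lemma}

\begin{proof}
The pairs $(b,Y)$ form an open subset of a $\PP^r$-bundle over $U$. Over this subset, $I$ is smooth with irreducible fibres, which gives the first claim.

Let $W\subset\mathcal S^n$ be the open set of tuples imposing $n$ independent conditions on the sections of $L$. The divisors through these tuples form the projectivization of a vector bundle of rank $r+1-n$ on $W$, and $I|_W$ is open in it. It remains to see that $I|_W$ is nonempty. The sections of $L$ restrict to a vector space of dimension $r\geq n$ on $C$, so $n$ general points of $C$ impose independent conditions.
\end{proof}

\section{Rational surfaces}\label{secrat}

\subsection{Points on a nodal cubic}
On a blow-up of $\PP^2$ at $s\ge0$ points, we write divisor classes as
$$L=dH-\sum_{i=1}^s m_iE_i\,,\qquad e(L)=-K\cdot L=3d-\sum_{i=1}^s m_i\,.$$
Here $H$ is the class of a line and the $E_i$ are the total exceptional divisors. If $d\ge0$, then $h^2(L)=h^0(K-L)=0$. Setting $m_i=0$ for $i>s$, we call $L$ \emph{standard} if
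$$m_1\ge\cdots\ge m_s\ge0\qquad\text{and}\qquad d\ge m_1+m_2+m_3\,.$$

Fix an irreducible cubic $D\subset\PP^2$ with a node. If we blow up nonsingular points of $D$, its strict transform is an anticanonical curve isomorphic to $D$. We denote it by the same letter.

\begin{proposition}\label{cubic}
Let $L$ be standard, with $e(L)>0$ or $L=0$. There are distinct nonsingular points $x_1,\ldots,x_s\in D$ such that, on the blow-up of $\PP^2$ at these points,
\begin{enumerate}
\item[(a)] $h^1(L)=0$,
\item[(b)] $|L|$ contains a totally degenerating arc $(Y_t)$ for which the curves $Y_t+D$ are connected and nodal.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $d+s$.

\smallskip
\noindent\emph{Case 1: $s\le2$.} Take any two distinct nonsingular points of $D$, and choose coordinates with $x_1=(1:0:0)$ and $x_2=(0:1:0)$. The sections of $L$ are spanned by the monomials $u^av^bw^c$ of degree $d$ with
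$$a\le d-m_1\,,\qquad b\le d-m_2\,.$$
Since $d\ge m_1+m_2$, no monomial violates both conditions. Hence
$$h^0(L)=\binom{d+2}2-\binom{m_1+1}2-\binom{m_2+1}2=\chi(L)\,,$$
which gives (a).

Let $Y$ be the strict transform of the union of $m_1$ general lines through $x_1$, $m_2$ general lines through $x_2$, and $d-m_1-m_2$ general lines. Each component of $Y$ is rational, meets $D$, and moves in a base point free system. By Bertini's theorem, the constant arc $Y_t=Y$ satisfies (b).

\smallskip
\noindent\emph{Case 2: $s\ge3$ and $m_s=0$.} Induction provides $x_1,\ldots,x_{s-1}$ and an arc $(Y_t)$. Choose a further nonsingular point $x_s\in D$ off the general $Y_t$. Blowing up $x_s$ affects neither (a) nor (b).

\smallskip
\noindent\emph{Case 3: $s\ge3$ and $m_s>0$.} The class
$$L'=L-D=(d-3)H-\sum_{i=1}^s(m_i-1)E_i$$
is standard. If $s\ge9$, then $e(L')=e(L)+s-9>0$. If $s\le8$, then
$$\sum_{i=1}^s(m_i-1)\ \le\ \frac s3\,(m_1+m_2+m_3-3)\ \le\ \frac83\,(d-3)\,,$$
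so either $e(L')>0$, or $d=3$ and $L'=0$. Induction therefore provides points $x_1,\ldots,x_s$ and an arc $(Y'_t)$ for $L'$. We keep these points and consider
$$0\to L'\to L\to L|_D\to0\,.$$
The curve $D$ is integral of arithmetic genus $1$, and $\deg L|_D=e(L)>0$. So $h^1(L|_D)=0$. Since $h^1(L')=0$, we obtain (a) and the surjectivity of
\begin{equation}\label{surj}
H^0(L)\to H^0(L|_D)\,.
\end{equation}

Let $V\subset|L|$ be the open set of nodal curves. It contains the curves $Y'_t+D$, which are connected of genus at least $1$. They form a totally degenerating arc by Lemma \ref{arcs}(i).

The group law identifies both $\operatorname{Pic}^0(D)$ and the nonsingular locus of $D$ with $\mathbb C^*$. Every element of $\mathbb C^*$ is a product of $e(L)$ distinct elements, so $L|_D$ has a section vanishing at $e(L)$ distinct nonsingular points. By \eqref{surj}, the curves $Y\in V$ which cut out such a divisor on $D$ form a nonempty open subset. For these, $Y+D$ is connected and nodal. By Lemma \ref{arcs}(ii), this open subset also contains a totally degenerating arc, which proves (b).
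\end{proof}

\subsection{Proof of Theorem \ref{rat}}
Since $Z_{0,n}=\M_{0,n}$, we may assume $g\ge1$. There are three steps:
\begin{enumerate}
\item We place $C$ in an irreducible family by moving the blown-up points.
\item We find a totally degenerating arc in the family.
\item We add the markings.
\end{enumerate}

\medskip
\noindent\textbf{Step 1.}
Blowing up points off $C$ changes neither the pointed curve nor $K_S\cdot C$. Elementary transformations at general points lead from any Hirzebruch surface to $\mathbb F_1$. After blowing up enough general points, we may therefore assume that $S$ is obtained from $\PP^2$ by $s\ge3$ successive blow-ups.

All such surfaces occur in one smooth projective family $\mathcal S\to B$, given by the usual iteration \cite{Kl}. Let $B_0$ be a point, let $B_1=\PP^2$, let $B_{i+1}$ be the blow-up of $B_i\times_{B_{i-1}}B_i$ along the diagonal, and take $B_{s+1}\to B_s$. The classes $H$ and $E_i$ are defined on $\mathcal S$. The base $B$ is rational, and $\mathcal S$ is birational over $B$ to $B\times\PP^2$. Hence all the fibre products $\mathcal S^n$ are rational.

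Call a class $L=dH-\sum m_iE_i$ \emph{admissible} if $e(L)>0$ and $|L|$ contains an irreducible nonsingular curve $Y$ of genus $g$ on some fibre $S_b$. The class of $C$ is admissible. For any such pair $(b,Y)$, we have $d>0$ because $Y$ is not rational. Adjunction gives
$$\deg L|_Y=2g-2+e(L)>2g-2\,,$$
so $h^1(L|_Y)=0$. Together with $h^1(\OO_{S_b})=0$, this yields $h^1(S_b,L)=0$.

Let $U_L\subset B$ be the open set on which $h^1(L)$ vanishes. Over $U_L$, Riemann--Roch gives
\begin{equation}\label{dim}
h^0(L)=e(L)+g\,.
\end{equation}
The variety
$$V_L=\{(b,Y)\ :\ b\in U_L\,,\ Y\in|L|\text{ nodal on }S_b\}$$
is open in a projective bundle over $U_L$ and is thus irreducible. It contains every pair $(b,Y)$ with $Y\in|L|$ irreducible and nonsingular. Let $X_L$ be the closure of its image in $\M_g$.

\medskip
\noindent\textbf{Step 2.}
We show that $X_L$ meets $Z_g$ for every admissible $L$.

Let $B^\circ\subset B$ be the open set where the $x_i$ are distinct points of $\PP^2$, the first three span a triangle, and the others lie off its sides. By irreducibility of $V_L$, the irreducible nonsingular curves of class $L$ over $B^\circ$ give a dense subset of $X_L$.

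For $b\in B^\circ$, the quadratic transformation centred at $x_1,x_2,x_3$ induces an isomorphism $S_b\cong S_{b'}$ with $b'\in B^\circ$. It takes $L$ to the class
$$L^*=L+(d-m_1-m_2-m_3)(H-E_1-E_2-E_3)\,.$$
Since $L^{**}=L$, the classes $L$ and $L^*$ contain the same curves over $B^\circ$, up to isomorphism. So $L^*$ is admissible and $X_{L^*}=X_L$. Likewise, permuting the $m_i$ preserves admissibility and $X_L$.

Use these operations to make the positive integer $d$ minimal, and order the $m_i$ decreasingly. Minimality gives $d\ge m_1+m_2+m_3$. For an irreducible nonsingular $Y$ of class $L$ over $B^\circ$, we have $m_i=Y\cdot E_i\ge0$, since $E_i$ is an irreducible rational curve and $g\geq1$. Thus $L$ is standard.

The points given by Proposition \ref{cubic} lie in $U_L$ by (a), so $V_L$ contains a totally degenerating arc by (b). Hence $X_L$ meets $Z_g$.

\medskip
\noindent\textbf{Step 3.}
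Let $L$ be the class of $C$, and let $I$ be the variety of Lemma \ref{incidence} for the family over $U_L$. By \eqref{dim}, the hypothesis on $n$ is exactly $n\le r$. So $I$ is rational.

By Step 2 and Lemma \ref{arcs}(ii), $V_L$ contains a totally degenerating arc of nonsingular curves. After a base change, we can choose $n$ disjoint sections and so lift the arc to $I$. The closure of the image of $I$ in $\M_{g,n}$ therefore meets $Z_{g,n}$. It also contains $(C,p_1,\ldots,p_n)$, and Lemma \ref{cycles}(i) completes the proof. \qed

\subsection{Variations}
Any two points of a nonsingular projective rational variety lie on a rational curve. The proof therefore shows more than the equality of classes: the moduli point is joined to $Z_{g,n}$ by a rational curve in $\M_{g,n}$.

The argument also covers the extension in \cite[Section 3.2]{PS} to irreducible nodal curves $C$ with markings in the nonsingular locus. One simply allows irreducible nodal curves in Lemma \ref{incidence} and in the definition of admissibility. The same section of \cite{PS} remarks that the hypothesis $-K_S\cdot C>0$ can be replaced by $h^1(\OO_S(C))=0$. We do not recover that remark, since positivity is used in Proposition \ref{cubic}.

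\section{$K3$ surfaces}\label{seck3}

\subsection{Moduli}
We use three standard facts.
\begin{itemize}
\item A $K3$ surface is not covered by rational curves.
\item A nef line bundle $L$ with $L^2>0$ on a $K3$ surface has no higher cohomology. The members of $|L|$ are connected, and $\dim|L|=\frac12L^2+1$ is their arithmetic genus \cite[Chapter 2]{Huy}.
\item For $g_0\ge2$, the $K3$ surfaces $S$ with a primitive nef class $L_0$ of square $2g_0-2$ form an irreducible nonsingular Deligne--Mumford stack $\mathcal F$ of finite type, see \cite[Section 2.1]{Mau} and \cite[Chapter 6]{Huy}.
\end{itemize}
For each $k\ge1$, the linear systems $|kL_0|$ thus form an \'etale locally trivial bundle of projective spaces
$$\mathcal P_k\to\mathcal F\,,$$
and $\mathcal P_k$ is irreducible.

\subsection{Primitive classes}

\begin{proposition}[Mori--Mukai \cite{MM}]\label{mm}
For all $(S,L_0)$ in a nonempty open substack $\mathcal F^\circ\subset\mathcal F$, the system $|L_0|$ is base point free and contains a totally degenerate stable curve.
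\end{proposition}

\begin{proof}
We first construct one example. Let $\varphi:E\to E'$ be an isogeny of elliptic curves of degree $2g_0+3$. In $E\times E'$, the curve $E\times\{0\}$ and the graph of $\varphi$ meet transversally in $2g_0+3$ points. As the degree is odd, the origin is the only $2$-torsion point among them.

Let $S$ be the Kummer surface of $E\times E'$. The two curves give nonsingular rational curves $R_1,R_2\subset S$ meeting transversally in $g_0+1$ points. So $R=R_1+R_2$ is a totally degenerate stable curve of genus $g_0$. The class $L_0=\OO_S(R)$ is nef, since
$$R\cdot R_i=g_0-1>0\,.$$
For $\tau\in E$ of order $2$, the exceptional curve over $(\tau,0)$ meets $R_1$ once and misses $R_2$. Hence $L_0$ is primitive.

The restriction of $\omega_R=L_0|_R$ to $R_i$ has degree $g_0-1$. A section of $\omega_R$ vanishing on one component has $g_0+1$ zeros on the other, and so vanishes identically. The maps
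$$H^0(\omega_R)\to H^0(\omega_R|_{R_i})$$
are therefore injective. Both sides have dimension $g_0$, so they are bijective and $\omega_R$ is globally generated. Since $h^1(\OO_S)=0$, so is $L_0$. By the vanishing of higher cohomology, global generation is an open condition on $\mathcal F$.

The open substack of $\mathcal P_1$ parametrizing stable curves maps to the nonsingular stack $\oM_{g_0}$, in which the totally degenerate locus has codimension $g_0$. The preimage $\mathcal W$ of this locus is nonempty by the example. Hence
$$\dim\mathcal W\ \ge\ \dim\mathcal P_1-g_0\ =\ \dim\mathcal F\,.$$
The fibres of $\mathcal W\to\mathcal F$ are finite, because a $K3$ surface is not covered by rational curves. So the image of $\mathcal W$ contains a nonempty open substack of $\mathcal F$.
\end{proof}

\subsection{Proof of Theorem \ref{k3}}
The only stable case with $n\le g\le1$ is $\M_{1,1}\cong\PP^1$, where there is nothing to prove. Assume $g\ge2$. Then $C$ is nef with $C^2>0$, so $C\in|kL_0|$ for some $k\ge1$ and some primitive nef class $L_0$ of square $2g_0-2>0$. Again there are three steps:
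\begin{enumerate}
\item We treat unmarked curves on a general surface.
\item We specialize to $S$.
\item We add the markings.
\end{enumerate}

\medskip
\noindent\textbf{Step 1.}
Let $(S',L'_0)\in\mathcal F^\circ$, and let $R\in|L'_0|$ be a totally degenerate stable curve. By Bertini's theorem, the $k$-tuples of nonsingular curves with nodal sum form a dense open subset of $|L'_0|^k$. Choose an arc in this subset with
$$(Y_{1,t},\ldots,Y_{k,t})\longrightarrow(R,\ldots,R)\qquad\text{as }t\to0\,.$$
Each arc $(Y_{i,t})$ has stable limit $R$. By Lemma \ref{arcs}(i), the arc
$$Y_{1,t}+\cdots+Y_{k,t}\in|kL'_0|$$
is totally degenerating. The nodal members of $|kL'_0|$ form a rational variety. By Lemmas \ref{arcs}(ii) and \ref{cycles}(i), all of them have class $z_g$.

\medskip
\noindent\textbf{Step 2.}
The nonsingular curves form an irreducible open substack of $\mathcal P_k$ containing $C$. By Step 1, those lying over $\mathcal F^\circ$ have class $z_g$. Lemma \ref{cycles}(ii) gives
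\begin{equation}\label{unmarked}
[C]=z_g\in A_0(\M_g)\,.
\end{equation}

\medskip
\noindent\textbf{Step 3.}
Let $1\le n\le g=\dim|C|$, and apply Lemma \ref{incidence} to the single surface $S$ with $L=\OO_S(C)$. Choose a nonsingular projective compactification $\overline I$ of $I$ to which the evaluation and moduli maps extend:
$$S^n\xleftarrow{\ \mathrm{ev}\ }\overline I\xrightarrow{\ \mu\ }\M_{g,n}\,.$$
Since $\overline I$ is birational over $S^n$ to $S^n\times\PP^{g-n}$, the map $\mathrm{ev}_*$ is an isomorphism on $A_0$. The linear map\footnote{A map with this property is constructed from the reduced virtual class in \cite[Corollary 4.1]{PS}.}
$$\Phi=\mu_*\circ(\mathrm{ev}_*)^{-1}:A_0(S^n)\to A_0(\M_{g,n})$$
sends $[(q_1,\ldots,q_n)]$ to $[C,q_1,\ldots,q_n]$ for all distinct $q_1,\ldots,q_n\in C$.

As $\omega_C$ is globally generated, we can choose reduced and pairwise disjoint canonical divisors $K_1,\ldots,K_n$ on $C$. By adjunction and the result of Beauville and Voisin,
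$$[K_i]=C\cdot C=(2g-2)\,c_S=(2g-2)[p_i]\in A_0(S)\,.$$
Taking the exterior product over $i$ and applying $\Phi$, we find
\begin{equation}\label{sum}
(2g-2)^n\,[C,p_1,\ldots,p_n]=\sum_{q_1\in K_1,\,\ldots,\,q_n\in K_n}[C,q_1,\ldots,q_n]\,.
\end{equation}

Let $\pi:\oM_{g,n}\to\oM_g$ be the forgetful morphism, which is flat. Let $\omega_i$ be the pull-back to $\oM_{g,n}$ of the relative dualizing sheaf of $\oM_{g,1}\to\oM_g$ under the map retaining only the $i$th marking. The fibre of $\pi$ over $C$ maps birationally to $C^n$, and isomorphically away from the diagonals. On this fibre, $\omega_i$ is the pull-back of $\omega_C$ from the $i$th factor. The right side of \eqref{sum} is therefore
$$c_1(\omega_1)\cdots c_1(\omega_n)\cap\pi^*[C]\,.$$
By \eqref{unmarked}, we may replace $C$ here by a totally degenerate curve $C_0$. The resulting $0$-cycle is supported on $\pi^{-1}(C_0)\subset Z_{g,n}$, so it is a multiple of $z_{g,n}$. Comparing degrees in \eqref{sum} gives
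$$[C,p_1,\ldots,p_n]=z_{g,n}\,,$$
as required. \qed

\begin{thebibliography}{99}

\bibitem{BV} A.~Beauville and C.~Voisin, \emph{On the Chow ring of a $K3$ surface}, J. Algebraic Geom. \textbf{13} (2004), 417--426.

\bibitem{BHT} F.~Bogomolov, B.~Hassett, and Y.~Tschinkel, \emph{Constructing rational curves on $K3$ surfaces}, Duke Math. J. \textbf{157} (2011), 535--550.

\bibitem{Chen} X.~Chen, \emph{Rational curves on $K3$ surfaces}, J. Algebraic Geom. \textbf{8} (1999), 245--278.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. \textbf{7} (2005), 13--49.

\bibitem{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{GLS} G.-M.~Greuel, C.~Lossen, and E.~Shustin, \emph{Geometry of families of nodal curves on rational surfaces}, arXiv:alg-geom/9601020.

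\bibitem{Har} B.~Harbourne, \emph{Complete linear systems on rational surfaces}, Trans. Amer. Math. Soc. \textbf{289} (1985), 213--226.

\bibitem{Huy} D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge University Press, 2016.

\bibitem{Kl} S.~Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. \textbf{147} (1981), 13--49.

\bibitem{LL} J.~Li and C.~Liedtke, \emph{Rational curves on $K3$ surfaces}, Invent. Math. \textbf{188} (2012), 713--727.

\bibitem{Mau} D.~Maulik, \emph{Supersingular $K3$ surfaces for large primes}, with an appendix by A.~Snowden, Duke Math. J. \textbf{163} (2014), 2357--2425.

\bibitem{MM} S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus $11$}, in: Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983, 334--353.

\bibitem{PS} R.~Pandharipande and J.~Schmitt, \emph{Zero cycles on the moduli space of curves}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Article 12, arXiv:1905.00769.

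\end{thebibliography}

\end{document}
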